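\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,braket,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Dex}{\mathscr{D}_{\rm ex}}

\begin{document}

\title{Temperature dependence of the decoherence of a spin superposition
to all orders in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a spatially superposed neutral spin-$\frac12$ particle whose magnetic moment $\mu$ couples to a thermal quantum electromagnetic field. At order $\mu^2$, its decoherence is known to increase with temperature for every switching function. We determine when this holds for the exact dynamics at small fixed coupling, with no restriction on the interaction time. It holds for all switching functions of bounded bandwidth if and only if the trajectories are split parallel to the classical magnetic field. In that case the exact decoherence exponent is the second-order result plus a two-photon term, of order $\mu^4T^5$ per unit time, with relative error $O(\mu)$ uniformly in the duration and the energy gap. For every other direction, and at arbitrarily weak coupling, a hotter field can preserve more coherence than a colder one by an arbitrarily large factor. For perpendicular splitting, monotonicity is restored for single pulses, such as Gaussians, if the gap is bounded away from zero.
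\end{abstract}

\maketitle

\section{Introduction}

Proposed tests of the quantum nature of gravity \cite{Bose,MV} require a mass to stay in a spatial superposition for a long time. When the superposition is prepared with an embedded spin, the magnetic moment couples the two branches to the electromagnetic field, even if the mass carries no charge.

Gallock-Yoshimura, Sugiyama, Matsumura and Yamamoto \cite{GSMY} computed the resulting loss of coherence at second order in the magnetic moment $\mu$. They separated it into local and nonlocal parts and showed that it grows with temperature for every switching function, for splittings both parallel and perpendicular to the classical magnetic field. The omitted terms grow with the interaction time, however. The result therefore does not decide what happens in a long experiment at fixed $\mu$.

Exact solutions are available when a single system operator generates the interaction \cite{Tjoa,Batista}, but the spin couples through three noncommuting operators. For constant coupling, the weak-coupling limit \cite{Davies} has been extended to all times by resonance theory \cite{MSB,Merkli} and, for a spin at one position in the electromagnetic vacuum, by Amour and Nourrigat \cite{AN}. Master equations of higher accuracy are constructed in \cite{Nathan}. These works bound additive errors or expand decay exponents. They do not give the sign of the temperature derivative of the coherence under a switched coupling. In the opposite direction, heating has been found numerically to reduce decoherence at strong coupling \cite{WuLin}, and to slow relaxation beyond an exceptional point of a Lindblad model \cite{ZHS}.

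Here we settle, for the exact dynamics of a spin of finite size, for which splitting directions the monotonicity of \cite{GSMY} survives. For parallel splitting we obtain the decoherence exponent and its temperature derivative with a small \emph{relative} error, uniformly in the duration and down to zero gap (Theorem~\ref{thm:par}). This requires a new fourth-order term, which again has a local and a nonlocal part. For perpendicular splitting we prove monotonicity for single pulses of any duration (Theorem~\ref{thm:perp}). For every nonparallel splitting we construct switching functions that violate it at arbitrarily weak coupling (Theorem~\ref{thm:fail}).

Section~\ref{sec:setup} defines the model, and Sec.~\ref{sec:state} gives an exact equation for the final state. The theorems are proved in Sec.~\ref{sec:dec}, and Sec.~\ref{sec:concl} concludes. Appendix~\ref{app:conv} proves an auxiliary convergence estimate, and Appendix~\ref{app:four} evaluates the fourth order. We set $\hbar=c=k_{\rm B}=1$.

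\section{Setup}\label{sec:setup}

\subsection{Thermal electromagnetic field}

The two branches are at rest at $\bm x_\up$ and $\bm x_\dn$, with
$\bm x_\dn-\bm x_\up=L\bm e$ and $\bm e=(\sin\theta,0,\cos\theta)$.
We give the spin a size $\ell>0$ by multiplying each field mode by $e^{-|\bm k|^2\ell^2/2}$; see \cite{Shah} for a derivation of smeared couplings of this kind. The model of \cite{GSMY} is the formal limit $\ell\to0$. A regulator is needed here because the shift of the Larmor frequency grows like $\ell^{-2}$; see Eq.~\eqref{eq:shift}.

The thermal state at temperature $T$ is quasifree. Summing over polarizations and directions gives its two-point function,
\begin{equation}\label{eq:W}
\braket{\hat B_i(u,\bm x_s)\hat B_j(0,\bm x_{s'})}
=\int_{\mathbb R}\dd\omega\,S(\omega)\,G^{ss'}_{ij}(\omega)\,e^{-\ii\omega u},
\qquad
S(\omega)=\frac{\omega^3e^{-\omega^2\ell^2}}{6\pi^2(1-e^{-\omega/T})}.
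\end{equation}
Here $G^{ss}_{ij}=\delta_{ij}$. For $s\neq s'$, $G^{ss'}_{ij}$ is the angular average of $\frac32(\delta_{ij}-\hat k_i\hat k_j)e^{\ii\omega L\hat{\bm k}\cdot\bm e}$, namely
\begin{equation}
G_{ij}=G_\perp\delta_{ij}+\tfrac32j_2(\omega L)\,e_ie_j,
\qquad G_\perp=j_0(\omega L)-\tfrac12j_2(\omega L),
\end{equation}
where $j_0,j_2$ are spherical Bessel functions. We have $|G_{33}|\le1$ and $|j_2|\le1$. Both $S$ and
\begin{equation}
\partial_TS=\frac{\omega^4e^{-\omega^2\ell^2}}{24\pi^2T^2\sinh^2(\omega/2T)}
\end{equation}
are positive for $\omega\ne0$ and vanish quadratically at $\omega=0$.

Throughout, $\ell$ is fixed and
\begin{equation}\label{eq:range}
0<T_0\le T\le T_1,\qquad 0\le L\le L_1,\qquad 0\le\Omega\le\Omega_1,
\end{equation}
where $\Omega$ is the energy gap of the spin. The endpoints of these ranges are arbitrary.

\subsection{Spin-field interaction}

The classical magnetic field points along $z$. On branch $s$, the interaction-picture Hamiltonian is
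\begin{equation}
\hat H_s(t)=\mu\,\chi(t)\,\sigma_i(t)\otimes\hat B_i(t,\bm x_s),
\qquad \sigma_i(t)=\sR(t)\sigma_i,
\end{equation}
where $\sR(t)Y=e^{\ii\Omega t\sigma_3/2}Ye^{-\ii\Omega t\sigma_3/2}$. Its propagator from $-\infty$ to $t$ is $\hat U_s(t)$. For $\chi\in L^1$, the Dyson series of $\hat U_s$ converges on finite-particle vectors in the thermal representation \cite{AW}.

We say that a real nonzero $\chi\in L^1\cap H^2$ has \emph{bandwidth} $\nu$, and write $\chi\in\mathcal X_\nu$, if
\begin{equation}
|\chi|\le1,\qquad \|\ddot\chi\|_2\le\nu\|\dot\chi\|_2 .
\end{equation}
This places no upper limit on the duration. For example, $\mathcal X_\nu$ contains the Gaussian $e^{-t^2/2\sigma^2}$ for every $\sigma\ge\sqrt{3/2}/\nu$. We write $\tilde\chi(\omega)=\int\dd t\,\chi(t)e^{\ii\omega t}$.

The positive constants $c,C$, and those implicit in $O(\cdot)$, may depend on $\ell$, $\nu$ and the endpoints in \eqref{eq:range}. They do not depend on $\mu$ or $\chi$.

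\section{Final density matrix}\label{sec:state}

\subsection{Initial state and Wick expansion}

As in \cite{GSMY}, the particle starts in
$\alpha\ket{\up,C_\up}+e^{\ii\vartheta}\sqrt{1-\alpha^2}\ket{\dn,C_\dn}$,
with orthonormal path states $\ket{C_s}$ and $0<\alpha<1$. The field starts in the thermal state $\rho_T$.

The blocks $\bra{C_s}\rho(t)\ket{C_s}$ of the reduced state stay diagonal in spin, by symmetry under rotations about the $z$ axis through $\bm x_s$. All the coherence therefore lies in the block
$\bra{C_\up}\rho(t)\ket{C_\dn}=\alpha\sqrt{1-\alpha^2}e^{-\ii\vartheta}X(t)$ and its adjoint, where
\begin{equation}
X(t)=\Phi(t)\sigma_+,\qquad
\Phi(t)Y=\Tr_{\rm EM}\big[\hat U_\up(t)(Y\otimes\rho_T)\hat U_\dn(t)^\dag\big],
\qquad \sigma_+=\ket{\up}\bra{\dn}.
\end{equation}

For an index $p=(s,i)$ define
\begin{equation}
\sL_{\up i}(t)Y=-\ii\sigma_i(t)Y,\qquad \sL_{\dn i}(t)Y=\ii Y\sigma_i(t).
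\end{equation}
These maps are isometries of the Hilbert--Schmidt norm. For $p=(s,i)$ and $p'=(s',j)$, let $W_{pp'}(u)$ be the function \eqref{eq:W} if $s'=\up$, and its complex conjugate if $s'=\dn$. Wick's theorem gives
\begin{equation}\label{eq:wick}
\Phi(t)=1+\sum_{n\ge1}\mu^{2n}\int_{t>t_1>\dots>t_{2n}}\dd^{2n}t
\sum_{p_1,\dots,p_{2n}}\ \prod_{r=1}^{2n}\chi(t_r)\sL_{p_r}(t_r)
\sum_{\text{pairings}}\ \prod_{\text{pairs }r<r'}W_{p_rp_{r'}}(t_r-t_{r'}),
\end{equation}
with operator products ordered from left to right.

The function $SG$ is analytic for $|{\rm Im}\,\omega|<2\pi T$ and has Gaussian decay there. Shifting the contour in \eqref{eq:W} shows that, with $\kappa=\pi T_0$ and some $h<\infty$,
\begin{equation}\label{eq:decay}
\sum_{p,p'}|W_{pp'}(u)|\le he^{-\kappa u},\qquad
T_0\sum_{p,p'}|\partial_TW_{pp'}(u)|\le he^{-\kappa u}\qquad(u\ge0),
\end{equation}
uniformly in \eqref{eq:range}. The $n$th term of \eqref{eq:wick} is thus at most $(\mu^2h\|\chi\|_2^2/\kappa)^n/n!$, and the series converges. Exchanging the branch labels in \eqref{eq:wick} shows that $\Phi(Y^\dag)=(\Phi Y)^\dag$.

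\subsection{Exact time-local equation}

The terms of \eqref{eq:wick} grow with the duration, while those of the time-local generator do not. We need this fact in the following form, proved in Appendix~\ref{app:conv}.

\begin{lemma}\label{lem}
Let $\mu_*^2=\kappa^2/(100h)$. For $\mu<\mu_*$ we have $\dot\Phi=K\Phi$, where $K=\sum_{n\ge1}\mu^{2n}K_n$ and
\begin{equation}\label{eq:Kn}
K_n(t)=\sum_\xi\int_{[0,\infty)^{2n-1}}\dd u_2\cdots\dd u_{2n}\;w_\xi(u)
\prod_{r=1}^{2n}\chi(t-u_r)\,\sL_{p_r(\xi)}(t-u_r),\qquad u_1=0 .
\end{equation}
The sum is finite, the scalar functions $w_\xi$ do not depend on $t$, $\chi$ or $\Omega$, and
\begin{equation}\label{eq:wbound}
\sum_\xi\int\dd u\,\Big(|w_\xi|+\frac{T_0}{n}|\partial_Tw_\xi|\Big)
e^{\kappa\max_ru_r/4}\le\frac{\kappa}{5}\,\mu_*^{-2n}.
\end{equation}
\end{lemma}

From now on $\mu\le\mu_*/2$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
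\int\dd t\,\big(\|K_n\|+\|\partial_TK_n\|\big)\le Cn\,\mu_*^{-2n}\|\chi\|_{2n}^{2n}.
\end{equation}

\subsubsection{Second order}

The lowest coefficient is
$K_1(t)=\sum_{p,p'}\int_0^\infty\dd u\,\chi(t)\chi(t-u)W_{pp'}(u)\sL_p(t)\sL_{p'}(t-u)$.
Let $g_1$ and $m_1$ be the components of $K_1\sigma_+$ along $\sigma_+$ and $\sigma_-=\sigma_+^\dag$. Multiplying out the Pauli matrices, we find
\begin{align}
g_1(t)&=-2\int_0^\infty\dd u\,\chi(t)\chi(t-u)\int\dd\omega\,S\,
\big(1+G_{33}+2e^{\ii\Omega u}\big)\cos\omega u,\label{eq:g1}\\
m_1(t)&=3\sin^2\theta\int_0^\infty\dd u\,\chi(t)\chi(t-u)\,e^{-\ii\Omega(2t-u)}
\int\dd\omega\,S\,j_2(\omega L)\cos\omega u.\label{eq:m1}
\end{align}
Hence $-\mu^2{\rm Re}\int g_1\dd t=\mathcal A+\mathcal P$ and $\mu^2\int m_1\dd t=\mathcal M^*$, where
\begin{align}
\mathcal A&=\mu^2\int\dd\omega\,S\,\big(|\tilde\chi(\omega+\Omega)|^2+|\tilde\chi(\omega-\Omega)|^2\big),\notag\\
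\mathcal P&=\mu^2\int\dd\omega\,S\,(1+G_{33})\,|\tilde\chi(\omega)|^2,\\
\mathcal M&=\tfrac32\mu^2\sin^2\theta\int\dd\omega\,S\,j_2(\omega L)\,
\tilde\chi(\Omega-\omega)\tilde\chi(\Omega+\omega).\notag
\end{align}
These are the smeared versions of ${\rm Re}\,\mathcal A_{\rm loc}$, ${\rm Re}(\mathcal D_{\rm loc}+\mathcal D_{\rm nl})$ and $\mathcal M_{\rm nl}$ in \cite{GSMY}. Positivity of $S$ and $\partial_TS$, together with $2xy\le x^2+y^2$, gives
\begin{equation}\label{eq:signs}
\mathcal P\ge0,\qquad\partial_T\mathcal P\ge0,\qquad
|\mathcal M|\le\tfrac34\mathcal A,\qquad
|\partial_T\mathcal M|\le\tfrac34\partial_T\mathcal A .
\end{equation}

We also need a lower bound. For $\chi\in\mathcal X_\nu$, the inequality $\|\dot\chi\|_2^2\le\|\chi\|_2\|\ddot\chi\|_2$ implies $\|\dot\chi\|_2\le\nu\|\chi\|_2$. By Chebyshev's inequality, the interval $|\omega|\le2\nu$ then carries at least three quarters of the integrals of both $|\tilde\chi|^2$ and $\omega^2|\tilde\chi|^2$. On this interval $S(\omega+\Omega)+S(\omega-\Omega)\ge c(\omega^2+\Omega^2)$, and likewise for $\partial_TS$. Therefore
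\begin{equation}\label{eq:lower}
\mathcal A\ge c\mu^2I,\qquad \partial_T\mathcal A\ge c\mu^2I,
\qquad I:=\|\dot\chi\|_2^2+\Omega^2\|\chi\|_2^2 .
\end{equation}

\subsubsection{Fourth order}

At zero gap, $I$ need not grow with the duration, so the second order cannot dominate the remainder. We therefore compute the next term.

Let $K_n^0$ be the value of \eqref{eq:Kn} for $\chi\equiv1$ and $\Omega=0$. Appendix~\ref{app:four} shows that, in axes where $G={\rm diag}(G_1,G_2,G_3)$,
\begin{equation}\label{eq:K2}
K_1^0=0,\qquad
K_2^0Y=-8\pi\int_{\mathbb R}\dd\omega\,Q(\omega)\Big[3Y-\sum_{(ijk)\ \rm cyclic}G_iG_j\,\sigma_kY\sigma_k\Big],
\end{equation}
where
\begin{equation}
Q(\omega)=\frac{S(\omega)S(-\omega)}{\omega^2}
=\frac{\omega^4e^{-2\omega^2\ell^2}}{144\pi^4\sinh^2(\omega/2T)} .
\end{equation}

Put $E_n(t)=K_n(t)-\chi(t)^{2n}\sR(t)K_n^0\sR(t)^{-1}$. To bound it, replace $t-u_r$ by $t$ in \eqref{eq:Kn} one factor at a time, and absorb the resulting factors $u_r$ with \eqref{eq:wbound}. We use $\|\sL_p(t-u)-\sL_p(t)\|\le\Omega u$ and $\|\chi(\cdot-u)-\chi\|_r\le u\|\dot\chi\|_r$ for $r=2,\infty$. Since $\|\chi\|_6^3\le\|\chi\|_4^2\le\|\chi\|_2$, the result is
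\begin{align}
\|E_1(t)\|+\|E_2(t)\|&\le C(\|\dot\chi\|_\infty+\Omega),\label{eq:freeze1}\\
\int\dd t\,\big(\|E_2\|+\|\partial_TE_2\|\big)
&\le C\big(\|\dot\chi\|_2\|\chi\|_6^3+\Omega\|\chi\|_4^4\big)
\le C\sqrt I\,\|\chi\|_4^2 .\label{eq:freeze2}
\end{align}

\section{Decoherence of the spin}\label{sec:dec}

\subsection{Decoherence measure}

Divided by its initial value, the $l_1$ norm of coherence \cite{Baumgratz} of the final state is
\begin{equation}
\mathcal C=\sum_{s,s'}\big|\bra{s}X(\infty)\ket{s'}\big| .
\end{equation}
We define the exact decoherence exponent by $\Dex=-\ln\mathcal C$. For $\theta=0$ or $\pi/2$, its term of order $\mu^2$ is the measure of \cite{GSMY},
\begin{equation}
\mathscr D=\mathcal A+\mathcal P-|\mathcal M| .
\end{equation}

\subsection{Temperature dependence for parallel splitting}

Define the two-photon decoherence term
\begin{equation}\label{eq:raman}
\mathscr R=\mu^4\,\Gamma_{\rm R}\int\dd t\,\chi(t)^4,\qquad
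\Gamma_{\rm R}=8\pi\int_{\mathbb R}\dd\omega\,Q(\omega)\big(3+G_\perp^2\big).
\end{equation}
The summand $3$ is local and the summand $G_\perp^2$ is nonlocal.

\begin{theorem}\label{thm:par}
Let $\theta\in\{0,\pi\}$. There are $\mu_0,C>0$ such that, for all $0<\mu\le\mu_0$, all $\chi\in\mathcal X_\nu$ and all $T,L,\Omega$ in \eqref{eq:range},
\begin{equation}
\left|\frac{\Dex}{\mathscr D+\mathscr R}-1\right|\le C\mu,\qquad
\left|\frac{\partial_T\Dex}{\partial_T(\mathscr D+\mathscr R)}-1\right|\le C\mu,
\qquad \partial_T\Dex>0 .
\end{equation}
\end{theorem}

\begin{proof}
Both branches lie on the $z$ axis, so $\Phi$ commutes with spin rotations about it. The matrices that transform like $\sigma_+$ are the multiples of $\sigma_+$. Thus $K_n(t)\sigma_+=g_n(t)\sigma_+$ with scalar $g_n$, and
\begin{equation}
\Dex=-\sum_{n\ge1}\mu^{2n}\,{\rm Re}\int\dd t\,g_n(t).
\end{equation}
The term $n=1$ is $\mathscr D$, because $\mathcal M=0$.

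We have $\sigma_1\sigma_+\sigma_1=-\sigma_2\sigma_+\sigma_2=\sigma_-$ and $\sigma_3\sigma_+\sigma_3=-\sigma_+$. With $G_1=G_2=G_\perp$, Eq.~\eqref{eq:K2} gives $K_2^0\sigma_+=-\Gamma_{\rm R}\sigma_+$. Applying \eqref{eq:freeze2} to $n=2$ and \eqref{eq:holder} to $n\ge3$, we obtain for $j=0,1$
\begin{equation}
\big|\partial_T^j(\Dex-\mathscr D-\mathscr R)\big|
\le C\big(\mu^4\sqrt I\,\|\chi\|_4^2+\mu^6\|\chi\|_4^4\big)
\le C\mu\big(\mu^2I+\mu^4\|\chi\|_4^4\big).
\end{equation}
On the other hand, $Q$ and $\partial_TQ$ are positive for $\omega\ne0$, so $\Gamma_{\rm R}\ge c$ and $\partial_T\Gamma_{\rm R}\ge c$. Together with \eqref{eq:signs} and \eqref{eq:lower}, this yields
\begin{equation}
\partial_T^j(\mathscr D+\mathscr R)\ge c\big(\mu^2I+\mu^4\|\chi\|_4^4\big).
\end{equation}
Dividing the two estimates and taking $\mu_0$ small proves the theorem.
\end{proof}

The term $\mathscr R$ cannot be dropped. For Gaussian switching at $\Omega=0$, $\mathscr D$ tends to zero as $\sigma\to\infty$, whereas Theorem~\ref{thm:par} shows that $\Dex$ is of order $\mu^4\sigma$. Second order then predicts perfect coherence while the true state decoheres completely.

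\subsection{Temperature dependence for perpendicular splitting}

For $\theta=\pi/2$ the nonlocal amplitude damping mixes $\sigma_+$ with $\sigma_-$. We first show that this mixing stays small for pulses of bounded total variation. A pulse that rises once and falls once has $\|\dot\chi\|_1\le2$, whatever its duration.

\begin{theorem}\label{thm:perp}
Let $\theta=\pi/2$, and fix $\Omega_0>0$ and $V<\infty$. There are $\mu_0,C>0$ with the following property. For $0<\mu\le\mu_0$, $\Omega_0\le\Omega\le\Omega_1$, $L\le L_1$ and all $\chi\in\mathcal X_\nu$ with $\|\dot\chi\|_1\le V$, the exponent $\Dex$ is strictly increasing on $[T_0,T_1]$, and
\begin{equation}
|\Dex-\mathscr D|\le C\mu^2\mathscr D .
\end{equation}
\end{theorem}

\begin{proof}
Constants may now depend also on $\Omega_0$ and $V$. Put $J=\mu^2\|\chi\|_2^2$. By \eqref{eq:lower}, $\mathcal A\ge cJ$ and $\partial_T\mathcal A\ge cJ$. By \eqref{eq:holder}, for $j=0,1$,
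\begin{equation}\label{eq:J}
\int\dd t\,\|\partial_T^jK\|\le CJ,\qquad
\int\dd t\,\|\partial_T^j(K-\mu^2K_1)\|\le C\mu^2J .
\end{equation}

Since $G$ is diagonal, each Cartesian index occurs an even number of times in every term of \eqref{eq:wick}. Hence $K$ commutes with $Y\mapsto\sigma_3Y\sigma_3$, and we may write $K\sigma_+=(-\gamma+\ii\delta)\sigma_++m\sigma_-$ with real $\gamma,\delta$. Also $K\sigma_-=(K\sigma_+)^\dag$. It follows that $X=e^{-\int^t\gamma}(a\sigma_++b\sigma_-)$, where
\begin{equation}
U=\begin{pmatrix}a&b^*\\ b&a^*\end{pmatrix},\qquad
\dot U=MU,\qquad M=\begin{pmatrix}\ii\delta&m^*\\ m&-\ii\delta\end{pmatrix},
\qquad U(-\infty)=1 .
\end{equation}
As $|a|^2-|b|^2=1$,
\begin{equation}\label{eq:Dperp}
\Dex=\int\dd t\,\gamma-\arsinh|b(\infty)| .
\end{equation}

\emph{Size of the mixing.} We have $\sL_p(t-u)=\sR(t)\sL_p(-u)\sR(t)^{-1}$. So $m=e^{-2\ii\Omega t}\hat m$, where $\hat m$ and $\delta$ depend on $t$ only through the factors $\chi(t-u_r)$ in \eqref{eq:Kn}. By \eqref{eq:wbound}, the functions $\hat m$, $\partial_T\hat m$ and $\delta$ have supremum and total variation at most $C\mu^2$. Integration by parts then gives
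\begin{equation}\label{eq:P}
\sup_t\big(|P|+|\partial_TP|\big)\le C\mu^2,\qquad P(t):=\int_{-\infty}^t\dd t'\,m(t') .
\end{equation}
For small $\mu$ we have $\Omega-\delta\ge\Omega_0/2$, so $z=\hat m/(\Omega-\delta)$ has total variation $\zeta\le C\mu^2$. Set $v=e^{-2\ii\Omega t}ab^*$. The equations for $a$ and $b$ give
\begin{equation}
\frac{\dd}{\dd t}|b|^2=2\,{\rm Re}(\hat mv),\qquad
\dot v=-2\ii(\Omega-\delta)v+\hat m^*(|a|^2+|b|^2).
\end{equation}
Therefore $\frac{\dd}{\dd t}\big[|b|^2+{\rm Im}(zv)\big]={\rm Im}(\dot zv)$. The number $b_0=\sup_t|b|$ is finite by \eqref{eq:J}, and integration shows that $b_0^2\le2\zeta b_0\sqrt{1+b_0^2}$. For small $\mu$ this forces $b_0\le C\mu^2$.

\emph{Value of $\Dex$.} With $\psi=\int^t\delta$ we have $\frac{\dd}{\dd t}(be^{\ii\psi})=\dot P\,ae^{\ii\psi}$, and $|\frac{\dd}{\dd t}(ae^{\ii\psi})|\le C\|K\|$. Integrating by parts and using \eqref{eq:J} and \eqref{eq:P},
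\begin{equation}
|b(\infty)|=|a(\infty)P(\infty)|+O(\mu^2J)=|\mathcal M|+O(\mu^2J).
\end{equation}
Moreover $|b(\infty)|^3=O(\mu^4J)$ and $\int\gamma\,\dd t=\mathcal A+\mathcal P+O(\mu^2J)$. Equation~\eqref{eq:Dperp} gives $\Dex=\mathscr D+O(\mu^2J)$. This is the stated bound, since $\mathscr D\ge\mathcal A/4\ge cJ$.

\emph{Temperature derivative.} Duhamel's formula reads $\partial_TU(\infty)=U(\infty)Z$, with $Z=\int\dd t\,U^{-1}(\partial_TM)U$. The matrix $Z$ lies in $\mathfrak{su}(1,1)$, so $Z_{11}$ is imaginary. From $\partial_Tb=bZ_{11}+a^*Z_{21}$ we get
\begin{equation}
\big|\partial_T\arsinh|b(\infty)|\big|\le|Z_{21}|
\end{equation}
for almost every $T$; the function being differentiated is Lipschitz. Matrix multiplication gives
\begin{equation}
Z_{21}=\int\dd t\,\big(a^2\partial_Tm-b^2\partial_Tm^*-2\ii ab\,\partial_T\delta\big).
\end{equation}
The last two terms are $O(\mu^2J)$. Integrating the first by parts with \eqref{eq:P}, as above, we find $|Z_{21}|=|\partial_T\mathcal M|+O(\mu^2J)$. Finally, by \eqref{eq:signs},
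\begin{equation}
\partial_T\Dex\ge\partial_T(\mathcal A+\mathcal P)-|\partial_T\mathcal M|-C\mu^2J
\ge\tfrac14\partial_T\mathcal A-C\mu^2J>0
\end{equation}
almost everywhere, once $\mu$ is small.
\end{proof}

\subsection{Coherence enhanced by heating}

If the mixing is resonant, it accumulates over time and can reverse the temperature dependence. Below, $T_{\rm C}<T_{\rm H}$ denote a cold and a hot temperature. All switching functions are smooth and compactly supported, with $0\le\chi\le1$. The same $\chi$, $\Omega$ and $L$ are used at both temperatures.

\begin{theorem}\label{thm:fail}
Fix $T_{\rm C}>0$.
\begin{enumerate}
\item[(a)] Let $0<\theta<\pi$, $L>0$ and $\Omega>0$. Let $T_{\rm H}>T_{\rm C}$ be sufficiently close to $T_{\rm C}$, and let $\Lambda>1$. For every sufficiently small $\mu$ there is $\chi\in\mathcal X_{2\Omega}$ such that
\begin{equation}\label{eq:viol}
\mathcal C(T_{\rm H})>\Lambda\,\mathcal C(T_{\rm C}).
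\end{equation}
\item[(b)] Let $\theta=\pi/2$. There are $T_{\rm H}>T_{\rm C}$ and $c>0$ with the following property. For every $\varepsilon>0$ one can choose $\Omega,L>0$ so that, for every sufficiently small $\mu$, some $\chi$ gives $\mathscr D\le2\varepsilon$ and $\Dex\le2\varepsilon$ at both temperatures, and yet
$\Dex(T_{\rm H})\le\Dex(T_{\rm C})-c\varepsilon$.
\item[(c)] Let $\theta=\pi/2$ and let $L>0$ be sufficiently small. For $T_{\rm H}>T_{\rm C}$ sufficiently close to $T_{\rm C}$, any $\Lambda>1$ and every sufficiently small $\mu$, Eq.~\eqref{eq:viol} holds for a pulse with $\|\dot\chi\|_1=2$ and a gap $\Omega$ proportional to $\mu^4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose $0<\eta<\Omega/2$ with $j_2(\eta L)>0$. For a real $\Delta$ and a smooth compactly supported envelope $0\le\varphi\le1$, take
\begin{equation}\label{eq:chi}
\chi(t)=\varphi(\mu^2t)\,q(t),\qquad
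q(t)=\tfrac12\big[1+\cos\big((\Omega+\mu^2\Delta)t\big)\cos\eta t\big].
\end{equation}
As $\mu\to0$, the ratio $\|\ddot\chi\|_2/\|\dot\chi\|_2$ has a limit of at most $\Omega+\eta$. So $\chi\in\mathcal X_{2\Omega}$ for small $\mu$.

In the slow time $\tau=\mu^2t$, the generator is $K_1+O(\mu^2)$ by Lemma~\ref{lem}, and it is supported in a fixed interval. With a further error $O(\mu^2)$, we may evaluate $\varphi$ and the phase $\Delta\tau$ at the same $\tau$ in both factors of $\chi$. What remains is a trigonometric polynomial in $t=\tau/\mu^2$ with coefficients continuous in $\tau$. By the Riemann--Lebesgue lemma, it converges weak-$*$ in $L^\infty$ to its mean over $t$. Tensor products of bounded weak-$*$ convergent families also converge weak-$*$, so each term of the time-ordered exponential converges. These terms have a uniform factorial bound. Hence $X(\infty)$ converges to the solution of the averaged equation.

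The product $q(t)q(t-u)$ contains the frequencies $r\Omega+r'\eta$, with $r,r'$ of equal parity and $|r|,|r'|\le2$. The spin operators contribute integer multiples of $\Omega$. Since $0<2\eta<\Omega$, only $r'=0$, and so only even $r$, survives the averaging. The elements of $K_1$ that map $\sigma_\pm$ to diagonal matrices carry $e^{\mp\ii\Omega t}$, so they average to zero. The remaining means are
\begin{equation}
\overline{q(t)q(t-u)}=\tfrac14+\tfrac1{16}\cos\Omega u\cos\eta u=:\bar q(u),\qquad
\overline{q(t)q(t-u)e^{-\ii\Omega(2t-u)}}=\tfrac1{32}e^{2\ii\Delta\tau}\cos\eta u .
\end{equation}
By \eqref{eq:g1} and \eqref{eq:m1}, the limit $X=x_+\sigma_++x_-\sigma_-$ obeys
\begin{equation}\label{eq:avg}
\frac{\dd}{\dd\tau}\begin{pmatrix}x_+\\x_-\end{pmatrix}
=\varphi^2\begin{pmatrix}-\Gamma+\ii\delta_0&m_0e^{-2\ii\Delta\tau}\\
m_0e^{2\ii\Delta\tau}&-\Gamma-\ii\delta_0\end{pmatrix}
\begin{pmatrix}x_+\\x_-\end{pmatrix},
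\end{equation}
where
\begin{align}
\Gamma-\ii\delta_0&=2\int_0^\infty\dd u\,\bar q(u)\int\dd\omega\,S\,
\big(1+G_{33}+2e^{\ii\Omega u}\big)\cos\omega u,\label{eq:Gd}\\
m_0&=\frac{\sin^2\theta}{128\pi}\,j_2(\eta L)\,\eta^3e^{-\eta^2\ell^2}\coth\frac{\eta}{2T}.\label{eq:m0}
\end{align}
These coefficients are smooth in $T$, and $m_0\partial_Tm_0>0$. Equation~\eqref{eq:avg} has the form familiar from an atom in a squeezed reservoir \cite{Gardiner}.

The solution depends continuously on $\varphi^2\in L^1$. It therefore suffices to prove strict inequalities when $\varphi$ is the indicator function of $[0,\tau_f]$, and to smooth the edges afterwards. In that case the variables $e^{\pm\ii\Delta\tau}x_\pm$ obey an equation with constant coefficients, whose solution gives
\begin{equation}\label{eq:limit}
D(T):=-\ln(|x_+|+|x_-|)=\Gamma\tau_f-\arsinh\left|m_0\frac{\sinh\lambda\tau_f}{\lambda}\right|,
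\qquad\lambda^2=m_0^2-(\delta_0+\Delta)^2 .
\end{equation}

Choose $\Delta$ so that $\delta_0+\Delta=\pm m_0$ at $T_{\rm C}$, with the sign that makes $(\delta_0+\Delta)\partial_T\delta_0\le0$ there. At $T_{\rm C}$ we then have $\lambda=0$, an exceptional point, and $\partial_T\lambda^2\ge2m_0\partial_Tm_0>0$. For $T_{\rm H}$ close to $T_{\rm C}$, it follows that
\begin{equation}
\lambda(T_{\rm H})\ge c\sqrt{T_{\rm H}-T_{\rm C}}>\Gamma(T_{\rm H})-\Gamma(T_{\rm C}).
\end{equation}
Consequently, as $\tau_f\to\infty$,
\begin{equation}
D(T_{\rm C})-D(T_{\rm H})
=\big[\lambda(T_{\rm H})-\Gamma(T_{\rm H})+\Gamma(T_{\rm C})\big]\tau_f+O(\ln\tau_f)\to\infty .
\end{equation}
Fix $\tau_f$ so that this exceeds $\ln\Lambda$, smooth the envelope, and take $\mu$ small.

(b) Use \eqref{eq:chi} with $\eta=\Omega/4$ and $L=1/\eta$, and consider small $\Omega$ and $T\in[T_{\rm C},2T_{\rm C}]$. By \eqref{eq:Gd}, $\Gamma$ is a finite combination of values of $S$ at frequencies $O(\Omega)$, with bounded coefficients independent of $T$. Together with \eqref{eq:m0} and $j_2(1)>0$, this gives
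\begin{equation}
m_0\ge c_1\Omega^2,\qquad \Gamma\le c_2\Omega^2,\qquad|\partial_T\Gamma|\le c_2\Omega^2,
\end{equation}
with $c_1,c_2>0$ independent of $\Omega$. Fix $T_{\rm H}=T_{\rm C}+\min\{T_{\rm C},c_1/(2c_2)\}$.

The frequency shift is much larger than these rates. By dominated convergence,
\begin{equation}\label{eq:shift}
\lim_{\Omega\to0}\frac{\delta_0}{\Omega}
=-\frac54\int_0^\infty\dd u\,u\int\dd\omega\,S\cos\omega u
=\frac54\int\dd\omega\,\frac{S(\omega)}{\omega^2},
\end{equation}
which is strictly increasing in $T$. Take $\Delta=-\delta_0(T_{\rm H})$ and $\tau_f=\varepsilon/(c_2\Omega^2)$. The hot field is then on resonance, and \eqref{eq:limit} gives
\begin{equation}
D(T_{\rm H})=[\Gamma(T_{\rm H})-m_0(T_{\rm H})]\tau_f
\le\Gamma(T_{\rm C})\tau_f-\frac{c_1\varepsilon}{2c_2}.
\end{equation}
The cold field is detuned by at least $c\Omega$, while $m_0=O(\Omega^2)$. So $\lambda(T_{\rm C})$ is imaginary and $D(T_{\rm C})=\Gamma(T_{\rm C})\tau_f-O(\Omega)$. For small $\Omega$, the difference $D(T_{\rm C})-D(T_{\rm H})$ exceeds $c_1\varepsilon/(3c_2)$.

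At both temperatures $D\le\Gamma\tau_f\le\varepsilon$. Also $\mathscr D\le\mathcal A+\mathcal P$, which tends to $\Gamma\int\varphi^2\dd\tau$ as $\mu\to0$. Smoothing the envelope and taking $\mu$ small proves (b).

(c) Take $\chi(t)=\varphi(\mu^4t)$, $\Omega=\mu^4\Delta'$ and $\tau=\mu^4t$. By Lemma~\ref{lem}, Eq.~\eqref{eq:freeze1} and $K_1^0=0$,
\begin{equation}
\mu^{-4}K=\varphi^4\,\sR K_2^0\sR^{-1}+O(\mu^2)
\end{equation}
uniformly in $\tau$. Insert $G_2=G_3=G_\perp$ and $G_1=G_\perp+\frac32j_2$ in \eqref{eq:K2}. The limit is again \eqref{eq:avg}, with $\varphi^4$ in place of $\varphi^2$, $\Delta=-\Delta'$, $\delta_0=0$, and
\begin{equation}
\Gamma=8\pi\int\dd\omega\,Q\,(3+G_1G_\perp),\qquad
m_0=-12\pi\int\dd\omega\,Q\,G_\perp j_2(\omega L).
\end{equation}
As $L\to0$, $m_0/L^2\to-\frac{4\pi}5\int\dd\omega\,\omega^2Q$, and the temperature derivative converges likewise. Thus $m_0\partial_Tm_0>0$ for small $L$. The argument of (a) now applies with $\Delta'=|m_0(T_{\rm C})|$ and an envelope with monotone edges.
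\end{proof}

Theorems~\ref{thm:par} and \ref{thm:fail}(a) give the classification announced above. Fix $L>0$, $\Omega>0$, $\nu\ge2\Omega$ and $T_0<T_1$. \emph{At all sufficiently small couplings, the exact coherence decreases on $[T_0,T_1]$ for every $\chi\in\mathcal X_\nu$ if and only if the splitting is parallel to the classical field.}

Parts (a) and (c) show that neither additional hypothesis of Theorem~\ref{thm:perp} can be removed. Part (b) shows that $\mathscr D\ll1$ alone does not make the second-order temperature dependence reliable. None of this contradicts \cite{GSMY}, whose statement concerns the coefficient of $\mu^2$ at fixed $\chi$.

\subsection{Order estimation}

The two-photon rate has a finite pointlike limit. Using $\int_0^\infty\dd x\,x^4e^x/(e^x-1)^2=4\pi^4/15$, we find for $\ell\to0$
\begin{equation}
\mu^4\Gamma_{\rm R}\simeq\frac{64\pi}{135}\,\mu^4T^5\quad(LT\ll1),\qquad
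\mu^4\Gamma_{\rm R}\simeq\frac{16\pi}{45}\,\mu^4T^5\quad(LT\gg1).
\end{equation}
The underlying process is the scattering of thermal photons by the magnetic moment \cite{Low}, whose cross section is $4\mu^4\omega^2/(3\pi)$. As a check, integrating this cross section against $\omega^2\bar n(\bar n+1)/\pi^2$, with $\bar n$ the Planck occupation, reproduces the second value. This is what scattering theories of decoherence \cite{JZ,SM} predict for well-separated branches.

For $\Omega\ll T$, the one-photon rate contained in $\mathcal A$ is $2\mu^2\Omega^2T/(3\pi)$. At small separation the two-photon term therefore dominates when $\Omega\lesssim2.6\,\mu T^2$. For one Bohr magneton at $100\,$K, this means a classical field below about $0.5\,\mu$T, and the rate is about $8\times10^{-22}\,{\rm s}^{-1}$. It is negligible in tabletop experiments. These numbers only evaluate Eq.~\eqref{eq:raman}. We have not computed the thresholds $\mu_0$ for laboratory parameters.

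\section{Conclusion}\label{sec:concl}

The second-order statement that heating always decoheres a superposed spin extends to the exact dynamics for parallel splitting, and for no other direction without further conditions. For parallel splitting, one additional two-photon term describes the decoherence at all durations and gaps. For other directions, nonlocal amplitude damping can act resonantly, and heating can then protect coherence.

Our constants depend on the size of the spin and on the ranges \eqref{eq:range}. In particular, we make no claim of uniformity as $\ell\to0$ or $T_0\to0$; at zero temperature the exponential decay \eqref{eq:decay} is lost. Whether single pulses give monotonic decoherence for oblique splitting remains open.

\appendix

\section{Convergence of the generator}\label{app:conv}

We prove Lemma~\ref{lem}. The argument combines the fixed-point relation of Nestmann, Bruch and Wegewijs \cite{NBW} with an estimate on irreducible diagrams of the kind used in \cite{DRF}.

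Call a pairing of $t_1>\dots>t_{2n}$ irreducible if the intervals spanned by its pairs cover $[t_{2n},t_1]$. Every pairing splits uniquely into a latest irreducible block and an arbitrary pairing of the earlier times. Differentiating \eqref{eq:wick} therefore gives
\begin{equation}
\dot\Phi(t)=\int_0^\infty\dd v\,\Sigma(t,t-v)\,\Phi(t-v),
\end{equation}
where $\Sigma=\sum_n\mu^{2n}\Sigma_n$ sums the irreducible pairings with $t_1=t$ and $t_{2n}=t-v$.

Define $K=\dot\Phi\Phi^{-1}$ as a formal power series in $\mu^2$. Iterating
$\Phi(s)\Phi(t)^{-1}=1-\int_s^t\dd s'\,K(s')\Phi(s')\Phi(t)^{-1}$ yields
\begin{equation}\label{eq:fix}
K(t)=\int_0^\infty\dd v\,\Sigma(t,t-v)\sum_{j\ge0}(-1)^j
\int_{t-v<s_1<\dots<s_j<t}\dd^js\;K(s_1)\cdots K(s_j).
\end{equation}
This determines $K_n$ from the lower coefficients. By induction, $K_n$ has the form \eqref{eq:Kn}. Each $w_\xi$ is a sign, times a product of $n$ contractions $W$, times the indicator function of a region of relative times. In particular it does not depend on $t$, $\chi$ or $\Omega$.

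To bound these expressions, replace each contraction, summed over its two indices, by $he^{-\kappa u}$. Set $\mu=\mu_*$ and $y=2\mu_*^2h/\kappa=\kappa/50$. The pair lengths of an irreducible block of span $v$ add up to at least $v$. We may thus extract a factor $e^{-\kappa v/2}$, leaving for each pair the weight $\mu_*^2he^{-\kappa u/2}$, whose integral is $y$.

Now drop the irreducibility constraint. If the two endpoints are paired with each other, they contribute at most $\mu_*^2h=\kappa y/2$. If both are paired with interior times, they contribute at most $y^2$. Any $j$ further pairs contribute at most $(yv)^j/j!$. The sum of all blocks of span $v$ is therefore bounded by
\begin{equation}
\big(\kappa y/2+y^2\big)\,e^{(y-\kappa/2)v}.
\end{equation}

Let $x_N$ be the resulting majorant of
$\sum_{n\le N}\mu_*^{2n}\sum_\xi\int\dd u\,|w_\xi|e^{\kappa\max_ru_r/4}$, with $x_0=0$. The span of a term in \eqref{eq:fix} is at most $v$ plus the spans of its factors $K(s_i)$, and the $s$ integration has volume $v^j/j!$. Hence, if $x_N\le\kappa/10$,
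\begin{equation}
x_{N+1}\le\big(\kappa y/2+y^2\big)\int_0^\infty\dd v\,e^{(y-\kappa/4+x_N)v}
=\frac{0.0104\,\kappa^2}{0.23\,\kappa-x_N}\le0.08\,\kappa .
\end{equation}
By induction, $x_N\le\kappa/10$ for all $N$.

A temperature derivative acts on one of $n$ contractions. By \eqref{eq:decay}, it multiplies the same majorant by at most $n/T_0$. This proves \eqref{eq:wbound}. For $\mu<\mu_*$ the series for $K$, $\Phi$ and $\dot\Phi$ all converge absolutely, so the formal identity $\dot\Phi=K\Phi$ holds for their sums.

\section{The fourth-order generator}\label{app:four}

Set $\chi\equiv1$ and $\Omega=0$. Write $W_{pp'}=F_{pp'}''$, where $F$ is obtained from $W$ by replacing $S$ with $-S/\omega^2$. Since $S/\omega^2$ is analytic in the same strip as $S$, the function $F$ and its derivatives decay exponentially. For $s'=\up$,
\begin{equation}\label{eq:F}
F'_{pp'}(u)=\ii\int\dd\omega\,\frac{S(\omega)}{\omega}\,G^{ss'}_{ij}(\omega)\,e^{-\ii\omega u},
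\end{equation}
and for $s'=\dn$ it is the complex conjugate.

At second order, $K_1^0=-\sum F'_{pp'}(0)\sL_p\sL_{p'}$. The matrix $F'(0)$ is imaginary, is symmetric in $i,j$, and changes sign when both branch labels are flipped. The two local terms cancel because $\sL_p^2=-1$. The two nonlocal terms cancel because left and right multiplications commute. Thus $K_1^0=0$.

By \eqref{eq:fix}, $K_2^0$ is then the integral of the two irreducible pairings of four times. Let $x,y,z\ge0$ be the successive time differences, and abbreviate $p_r$ by $r$. Then
\begin{align}
K_2^0&=\sum\sL_1\sL_2\sL_3\sL_4\int\dd x\,\dd y\,\dd z\,
\big[W_{13}(x+y)W_{24}(y+z)+W_{14}(x+y+z)W_{23}(y)\big]\notag\\
&=\sum\sL_1\sL_2\sL_3\sL_4\int_0^\infty\dd y\,\big[F'_{13}F'_{24}+F_{14}F''_{23}\big].
\end{align}
Integrate the last term by parts. The boundary term contains $\sum F'_{23}(0)\sL_2\sL_3=-K_1^0=0$. Relabel $3\leftrightarrow4$ in what remains of that term, and then symmetrize under $(1,3)\leftrightarrow(2,4)$. This gives
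\begin{equation}
K_2^0=\frac12\sum\,[\sL_1,\sL_2]\,[\sL_3,\sL_4]\int_0^\infty\dd y\,F'_{13}F'_{24}.
\end{equation}
The commutators are $[\sL_{si},\sL_{s'j}]=2\delta_{ss'}\epsilon_{ijk}\sL_{sk}$. In axes where $G$ is diagonal,
\begin{equation}
K_2^0=4\sum_{s,s'}\sum_{(ijk)\ \rm cyclic}N_k^{ss'}\,\sL_{sk}\sL_{s'k},\qquad
N_k^{ss'}=\int_0^\infty\dd y\,F'_{si,s'i}\,F'_{sj,s'j}.
\end{equation}
Complex conjugation of \eqref{eq:F} changes its sign and reverses $u$. The two values of $s'$ therefore combine into an integral over the whole line, and Plancherel's theorem gives
\begin{equation}
N_k^{\up\up}+N_k^{\dn\dn}=2\pi\int\dd\omega\,Q,\qquad
N_k^{\up\dn}+N_k^{\dn\up}=2\pi\int\dd\omega\,Q\,G_iG_j .
\end{equation}
Since $\sL_{sk}^2=-1$ and $\sL_{\up k}\sL_{\dn k}Y=\sL_{\dn k}\sL_{\up k}Y=\sigma_kY\sigma_k$, Eq.~\eqref{eq:K2} follows.

\end{document}
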